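\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\low}{\lambda_{\mathrm{low}}}
\newcommand{\upp}{\lambda_{\mathrm{upp}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{A short proof of the bulk-edge correspondence\\ in finite photonic structures}
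\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work, we give a short, self-contained proof of the bulk-edge correspondence of Qiu and Zhang for finite two-dimensional photonic structures. For a periodic divergence-form operator with a spectral gap, we show that the edge index of a Dirichlet sample equals its area times the gap Chern number divided by $\pi$, up to an error of the order of its perimeter. The factor $\pi$ corrects the normalization of the original statement. The proof rests on an elementary sum rule in the eigenbasis of the sample, which replaces the edge index by a local trace. It uses neither Green functions nor elliptic regularity. As a result, the Green function hypotheses of the original theorem are removed, and the coefficients need only be bounded, measurable and uniformly elliptic.
\end{abstract}

\section{Introduction}

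\subsection{Background}

The bulk-edge correspondence (BEC) principle says that a medium whose bands carry a nonzero Chern number must transport waves along its boundary at frequencies in the bulk gap. It was first understood in the quantum Hall effect \cite{Hatsugai}, and it now underlies the design of one-way photonic waveguides \cite{HaldaneRaghu}. For half-planes and interfaces there are rigorous proofs by $K$-theory \cite{KRS,FeistlSB}, by functional analysis \cite{ElbauGraf,EGS}, and by geometric methods \cite{HouZhang}; for curved boundaries see \cite{MartinianStoiber}.

A bounded sample calls for a different observable, because its edge waves run in a closed loop. Following Silveirinha \cite{Silveirinha}, Qiu and Zhang \cite{QZ} took the angular momentum of the in-gap modes as an edge index, and showed that its limit per unit area is determined by the gap Chern number. Their proof writes both indices as integrals of products of Green functions and compares the integrands pointwise. It requires $C^3$ coefficients and a smooth boundary, and it is conditional on two hypotheses about the singularities of the Green functions \cite[Hypotheses 3.4 and 3.6]{QZ}.

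In this work, we prove the theorem unconditionally by a much shorter argument. The argument also gives an error bound and covers the piecewise constant media left open in \cite[Section 1.4]{QZ}.

\subsection{Main results}

Let $A\in L^\infty(\R^2,\mathbf{C}^{2\times2})$ be Hermitian and $\Z^2$-periodic, with $M^{-1}\le A(x)\le M$ for some $M\geq1$. For an open set $U\subset\R^2$, let $\cL_U=-\nabla\cdot A\nabla$ be the Dirichlet operator defined by the form
\[
q(u,v):=\int\overline{\nabla u}\cdot A\nabla v\,dx,\qquad u,v\in H^1_0(U),
\]
and put $\cL:=\cL_{\R^2}$. Inner products are conjugate-linear in the first argument. We fix a gap $\Delta=(\low,\upp)$ with $0<\low<\upp$ and $\overline{\Delta}\cap\sigma(\cL)=\emptyset$. We also fix a real function $g\in C^\infty(\R)$ with $g=1$ on $[0,\low]$ and $g=0$ on $[\upp,\infty)$. Thus $P:=g(\cL)$ is the spectral projection onto the bands below $\Delta$.

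Let $Y=[0,1)^2$ and $Y^*=[-\pi,\pi]^2$. For $\kappa\in Y^*$, let $P(\kappa)$ be the spectral projection below $\Delta$ of $-(\nabla+i\kappa)\cdot A(\nabla+i\kappa)$ on $Y$ with periodic boundary conditions. The gap Chern number is the integer
\begin{equation}\label{eq_chern}
\cC_\Delta:=\frac{i}{2\pi}\int_{Y^*}\Tr\big(P(\kappa)[\partial_{\kappa_1}P(\kappa),\partial_{\kappa_2}P(\kappa)]\big)\,d\kappa
=-\frac1\pi\int_{Y^*}\sum_n\operatorname{Im}(\partial_{\kappa_1}u_n,\partial_{\kappa_2}u_n)\,d\kappa,
\end{equation}
where $\{u_n\}$ is any local smooth orthonormal frame of the range of $P(\kappa)$.

If $U$ is bounded, then $\cL_U$ has an orthonormal basis of eigenfunctions $w_n$, with eigenvalues $0<\mu_n\to\infty$. Put $\cV_j:=[\cL,x_j]$.

\begin{definition}[edge index \cite{QZ}]
For a bounded open set $U$,
\begin{equation}\label{eq_edge}
\begin{aligned}
EI(U)&:=\Tr\big(i(x_1\cV_2-x_2\cV_1)\,g'(\cL_U)\big)\\
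&\phantom{:}=i\sum_n g'(\mu_n)\big(q(x_1w_n,x_2w_n)-q(x_2w_n,x_1w_n)\big).
\end{aligned}
\end{equation}
\end{definition}

If $A$ is Lipschitz, as it is in \cite{QZ}, then $\cV_j$ maps $H^1$ to $L^2$ and the first line is the trace of a finite-rank operator. The second line follows from $x_1\cV_2-x_2\cV_1=x_1\cL x_2-x_2\cL x_1$ by an integration by parts. For general $A$, the second line is the definition.

We measure the perimeter of $U$ by
\[
B(U):=\#\{a\in\Z^2:\ (a+Y)\cap\partial U\neq\emptyset\}.
\]
Our main result reads as follows.

\begin{theorem}\label{thm_bec}
There is a constant $C$, depending only on $A$, $\Delta$ and $g$, such that every bounded open set $U\subset\R^2$ satisfies
\begin{equation}\label{eq_bec_finite}
\Big|EI(U)-\frac{|U|}{\pi}\,\cC_\Delta\Big|\le C\,B(U).
\end{equation}
In particular, let $\Omega$ be a nonempty bounded open set with $|\partial\Omega|=0$, and let $\Omega_L:=L\cdot\Omega$. Then
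\begin{equation}\label{eq_bec}
\lim_{L\to\infty}\frac{\pi}{|\Omega_L|}\,EI(\Omega_L)=\cC_\Delta .
\end{equation}
If $\partial\Omega$ is Lipschitz, the rate of convergence is $\mathcal{O}(1/L)$.
\end{theorem}

As in \cite{QZ}, the theorem forces the sample to have spectrum in the gap.

\begin{corollary}
Suppose $\cC_\Delta\ne0$, and let $\Delta'\subset\Delta$ be an open interval. Then $\cL_U$ has an eigenvalue in $\Delta'$ whenever $|U|/B(U)$ is sufficiently large.
\end{corollary}

\begin{proof}
Apply \eqref{eq_bec_finite} to the gap $\Delta'$, which has the same Chern number. If $\Delta'$ contains no eigenvalue, the corresponding edge index is zero, and so $|U|\le CB(U)$.
\end{proof}

\begin{remark}[normalization]
Theorem 1.2 of \cite{QZ} is printed without the factor $\pi$ in \eqref{eq_bec}, and with the prefactor $-1/(4\pi)$ in the last expression of \eqref{eq_chern}. These constants must be corrected: the edge index per unit area tends to $\cC_\Delta/\pi$, which is an integer only when it vanishes. By Theorem \ref{thm_bulk} below, \eqref{eq_bec} says that $EI(\Omega_L)/(2|\Omega_L|)$ tends to the trace per unit area of $-iP[[P,x_1],[P,x_2]]$. This agrees, in sign and constant, with the identity of traces by which Ammari and Qiu restate the result of \cite{QZ} for lattice models \cite[Theorem 2.7]{AQ}.
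\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm_bec}}

We express both indices through the cubic expression
\[
\cK(T):=-2i\,T\big[[T,x_1],[T,x_2]\big].
\]
Write $\chi_a$ for the indicator function of the cell $a+Y$, and $\tau(S):=\Tr(\chi_0S\chi_0)$ for the trace per unit area of a periodic operator $S$. On the bulk side we have the classical Kubo formula.

\begin{theorem}\label{thm_bulk}
$\tau(\cK(P))=\cC_\Delta/\pi$.
\end{theorem}

The key step is its counterpart for the sample. Let $\cN(U)$ be the number of eigenvalues of $\cL_U$ in $\Delta$, counted with multiplicity.

\begin{theorem}\label{thm_edge}
There is a constant $C$ such that, for every bounded open set $U$,
\[
\big|EI(U)-\Tr\cK(g(\cL_U))\big|\le C\,\cN(U).
\]
\end{theorem}

Theorems \ref{thm_bulk} and \ref{thm_edge} are proved in Sections \ref{sec_bulk} and \ref{sec_edge}. The idea behind the second is as follows. The edge index is a sum over pairs of eigenvalues $(s,t)$ of the weight $g'(s)(t-s)$ against an antisymmetric array whose rows sum to zero. We may therefore add $g(s)-g(t)$ to the weight without changing the sum, and this makes the weight vanish to second order at $s=t$. When $s$ and $t$ both lie outside the gap, the new weight is $0$ or $\pm1$ and equals $(g(s)-g(t))^3$, which is the weight that produces $\Tr\cK(g(\cL_U))$. Hence only the in-gap modes contribute to the difference, each by a bounded amount.

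The gain is that $\cK$ contains the position operators, which are as large as the sample, only inside commutators. Its trace is therefore local, and the boundary changes it by at most $CB(U)$. The same locality estimate, proved in Section \ref{sec_local}, gives $\cN(U)\le CB(U)$. Section \ref{sec_proof} puts these facts together.

\subsection{Relation to previous works and perspectives}

The edge index and the statement of the correspondence are due to Qiu and Zhang \cite{QZ}, building on \cite{Silveirinha}. Ammari and Qiu \cite{AQ} extended the result to disordered lattice models. We use no result from these papers. The edge index is, up to a constant, the derivative of the orbital magnetic moment with respect to the chemical potential. Its relation to the Chern number is known in that language: see \cite{BR13} for finite samples at a physical level of rigor, and \cite{ST,CMT} for theorems on infinite systems.

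The closest precedent for our method is the half-plane proof of Elbau and Graf \cite{ElbauGraf}. Extending the index of a pair of projections \cite{ASS}, they insert the smoothed projection $g(H)$ into a cubic trace, with corrections supported in the gap. For a sharp projection, the diagonal of $\cK$ is a multiple of the local Chern marker of Bianco and Resta \cite{BR11}, who noted that its total over a finite sample is zero. That cancellation is an instance of the sum rule \eqref{eq_sum_rule} used here.

Theorem \ref{thm_bulk} is standard \cite{ASS}, and so are locality estimates like those of Section \ref{sec_local} \cite{GK,ElbauGraf}. We prove both for completeness. For the latter we combine the exponential weights of Combes--Thomas and Agmon \cite{CT,Agmon} with Fourier synthesis in the manner of \cite{CGT}. The contribution of this paper is Theorem \ref{thm_edge}, together with the observation that it reduces the correspondence to these standard facts.

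The spectral gap is essential to our bound on $\cN(U)$. In a mobility gap, as considered in \cite{AQ}, localized bulk modes make $\cN(U)$ comparable to $|U|$, and a further idea would be needed.

\section{Preliminary}

\subsection{Notations and conventions}

The letters $a,b,c$ denote points of $\Z^2$, and $\la r\ra:=1+|r|$. Constants $C$ may change from line to line but never depend on $U$, $a$, $b$ or $c$. Functions on $U$ are extended by zero, so that $H_0^1(U)\subset H^1(\R^2)$. Likewise, a bounded function of $\cL_U$ is regarded as an operator on $L^2(\R^2)$ that vanishes on $L^2(\R^2\setminus U)$. For bounded $U$ we put $d(x):=\dist(x,\R^2\setminus U)$.

Commutators with $x_j$ are defined cell by cell:
\begin{equation}\label{eq_block}
\chi_a[T,x_j]\chi_b=(\chi_aT\chi_b)(x_j-a_j)-(x_j-a_j)(\chi_aT\chi_b).
\end{equation}
By the Schur test, this defines a bounded operator whenever $\|\chi_aT\chi_b\|\le C\la a-b\ra^{-4}$.

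\subsection{Schatten norms}

We write $\|T\|$ for the operator norm and $\|T\|_p$ for the $\ell^p$ norm of the singular values of $T$. We need only the following inequalities \cite[Chapters 1--3]{Simon}:
\begin{equation}\label{eq_schatten}
\begin{gathered}
\|STS'\|_p\le\|S\|\,\|T\|_p\,\|S'\|,\qquad
\|T\|_3\le\|T\|^{1/6}\,\|T\|_{5/2}^{5/6},\\
|\Tr(T_1T_2T_3)|\le\|T_1T_2T_3\|_1\le\|T_1\|_3\,\|T_2\|_3\,\|T_3\|_3 .
\end{gathered}
\end{equation}

\section{Locality estimates}\label{sec_local}

In this section, a \emph{local family} is a family of operators, indexed by the open sets $U\subset\R^2$, of the form
\[
T_U=h(\cL_U)\qquad\text{or}\qquad T_U=[h(\cL_U),x_j],
\]
where $h\in C^\infty(\R)$ vanishes near $+\infty$. We write $T:=T_{\R^2}$. This operator commutes with lattice translations.

\begin{proposition}\label{prop_local}
For every local family and every $N>0$ there is a constant $C$ such that
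\begin{align}
\|\chi_aT_U\chi_b\|_3&\le C\la a-b\ra^{-N}&&\text{for all open }U,\label{eq_local_1}\\
\|\chi_a(T_U-T)\chi_b\|_3&\le C\la a-b\ra^{-N}\la d(a)\ra^{-N}&&\text{for all bounded open }U.\label{eq_local_2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq_block}, a commutator with $x_j$ costs at most a factor $2\la a-b\ra$. So we may assume $T_U=h(\cL_U)$.

\step{1} We first estimate the resolvents $R_U:=(1+\cL_U)^{-1}$ and $R:=R_{\R^2}$. Note that $0\le R_U\le1$. Put $\varepsilon:=1/(2\sqrt M)$, and let $\phi$ be a bounded real Lipschitz function with $|\nabla\phi|\le\varepsilon$. We claim that
\begin{equation}\label{eq_weighted}
\|e^{\phi}R_Ue^{-\phi}\|\le2,\qquad\qquad \|e^{\phi_U}(R-R_U)\|\le2,
\end{equation}
where in the second bound $U$ is bounded and $\phi_U:=\varepsilon\max(d-1,0)$.

Let $u\in H^1(\R^2)$, and let $\psi$ be $e^\phi$ or $e^\phi-1$. The product rule gives
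\[
\operatorname{Re}q(\psi^2u,u)=q(\psi u,\psi u)-\int(\nabla\psi\cdot A\nabla\psi)|u|^2\,dx\ge-\tfrac14\|e^\phi u\|^2,
\]
and hence
\begin{equation}\label{eq_agmon}
\|\psi u\|^2\le\operatorname{Re}\big\{q(\psi^2u,u)+(\psi^2u,u)\big\}+\tfrac14\|e^\phi u\|^2 .
\end{equation}
For the first bound, take $\psi=e^\phi$ and $u=R_Uv$. The braces equal $(\psi^2u,v)$, so $\frac34\|e^\phi u\|\le\|e^\phi v\|$.

For the second, take $\phi=\phi_U$, $\psi=e^{\phi}-1$ and $u=(R-R_U)v$. Then $\psi^2u$ has compact support in $U$, so it lies in $H^1_0(U)$. The braces vanish, because $Rv$ and $R_Uv$ solve the same equation weakly in $U$. Thus $\|e^\phi u\|-\|u\|\le\frac12\|e^\phi u\|$, which gives $\|e^\phi u\|\le2\|u\|\le2\|v\|$.

\step{2} We pass from the resolvent to $h(\cL_U)$. By \eqref{eq_weighted} and the exponential series, $\|e^\phi e^{itR_U}e^{-\phi}\|\le e^{2|t|}$. Duhamel's formula
\[
e^{itR}-e^{itR_U}=i\int_0^te^{isR}(R-R_U)e^{i(t-s)R_U}\,ds
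\]
then gives $\|e^{\phi_U}(e^{itR}-e^{itR_U})\|\le\int_0^{|t|}2e^{2s}\,ds\le e^{2|t|}$. Taking $\phi(x)=\varepsilon\min(|x-b|,|a-b|)$ in the first of these bounds, we obtain
\[
\|\chi_ae^{itR_U}\chi_b\|\le Ce^{2|t|-\varepsilon|a-b|},\qquad
\|\chi_a(e^{itR}-e^{itR_U})\|\le Ce^{2|t|-\varepsilon d(a)}.
\]
Both left sides are also at most $2$.

Choose $f\in C_c^\infty(0,\infty)$ with $f(s)=h(1/s-1)$ for $0<s\le1$. Then
\[
h(\cL_U)=f(R_U)=\int_\R\hat f(t)\,e^{itR_U}\,dt,
\]
where $\hat f$ is a Schwartz function. For $r\ge0$, splitting the integral at $|t|=\varepsilon r/4$ shows that $\int|\hat f(t)|\min(2,Ce^{2|t|-\varepsilon r})\,dt\le C_N\la r\ra^{-N}$. Therefore, for every $N$,
\begin{equation}\label{eq_opnorm}
\|\chi_aT_U\chi_b\|\le C_N\la a-b\ra^{-N},\qquad\|\chi_a(T_U-T)\|\le C_N\la d(a)\ra^{-N}.
\end{equation}

\step{3} We upgrade the norm. Since $(1+\lambda)|h(\lambda)|^2$ is bounded for $\lambda\ge0$, the operator $T_U$ is bounded from $L^2(\R^2)$ to $H^1(\R^2)$, uniformly in $U$. By cosine series, the singular values of the embedding of $H^1$ into $L^2$ on a unit square are $(1+\pi^2|k|^2)^{-1/2}$ with $k\in\Z_{\ge0}^2$. They belong to $\ell^{5/2}$, so $\|\chi_aT_U\|_{5/2}\le C$. By the interpolation inequality in \eqref{eq_schatten}, the bounds \eqref{eq_opnorm} hold in the norm $\|\cdot\|_3$ as well. This proves \eqref{eq_local_1}. It also bounds the left side of \eqref{eq_local_2} by both $C\la a-b\ra^{-2N}$ and $C\la d(a)\ra^{-2N}$, and we take the geometric mean.
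\end{proof}

\begin{corollary}\label{cor_trace}
Let $S_U=T^1_UT^2_UT^3_U$ be a product of three local families, and let $S:=S_{\R^2}$. Then $\sum_a\|\chi_aS\chi_0\|_1<\infty$, and every bounded open set $U$ satisfies
\[
\big|\Tr S_U-|U|\,\tau(S)\big|\le C\,B(U).
\]
\end{corollary}

\begin{proof}
Insert $\sum_b\chi_b$ and $\sum_c\chi_c$ between the three factors. The first claim follows from \eqref{eq_schatten} and \eqref{eq_local_1} with $N=3$. For the second, replace $T^k_U$ by $T^k$ one factor at a time. Proposition \ref{prop_local} gives
\[
\|\chi_a(S_U-S)\chi_a\|_1\le C\sum_{b,c}\frac{\la d(a)\ra^{-3}+\la d(b)\ra^{-3}+\la d(c)\ra^{-3}}{\la a-b\ra^{6}\la b-c\ra^{6}\la c-a\ra^{6}}\le C\la d(a)\ra^{-3},
\]
where we used $\la d(a)\ra\le\la d(b)\ra\la a-b\ra$ and the same inequality for $c$.

Let $\Lambda$ be the set of $a$ whose cell meets $U$. The operator $S_U$ has finite rank and its range lies in $L^2(U)$, so $\Tr S_U=\sum_{a\in\Lambda}\Tr(\chi_aS_U\chi_a)$. By periodicity, $\Tr(\chi_aS\chi_a)=\tau(S)$ for every $a$. Hence
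\[
\big|\Tr S_U-\#\Lambda\cdot\tau(S)\big|\le C\sum_{a\in\Lambda}\la d(a)\ra^{-3}.
\]
For each $a\in\Lambda$ there is a cell $b+Y$ meeting $\partial U$ with $|a-b|\le d(a)+\sqrt2$. The last sum is thus at most $CB(U)\sum_{a\in\Z^2}\la a\ra^{-3}$. Finally, $0\le\#\Lambda-|U|\le B(U)$.
\end{proof}

\section{Representation of the bulk index by the cubic trace}\label{sec_bulk}

In this section, we prove Theorem \ref{thm_bulk}. The Floquet transform
\[
v\mapsto\sum_ae^{-i\kappa\cdot(y+a)}v(y+a),\qquad y\in Y,\quad\kappa\in Y^*,
\]
is unitary from $L^2(\R^2)$ onto $L^2(Y^*,d\kappa/4\pi^2;L^2(Y))$, and it decomposes $P$ into the fibers $P(\kappa)$; see \cite{Kuchment}.

Let $T$ be one of $P$, $[P,x_j]$ and $\cK(P)$. Let $T_a$ be the block $\chi_aT\chi_0$, viewed as an operator on $L^2(Y)$ by translation. Since $T$ commutes with lattice translations, its fiber is
\begin{equation}\label{eq_fiber}
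T(\kappa)=\sum_ae^{-i\kappa\cdot(y+a)}\,T_a\,e^{i\kappa\cdot y}.
\end{equation}
By \eqref{eq_local_1}, the series for $P$ may be differentiated term by term. Since $[P,x_j]_a=P_ay_j-(y_j+a_j)P_a$, this gives $[P,x_j](\kappa)=-i\partial_{\kappa_j}P(\kappa)$. Hence
\[
\cK(P)(\kappa)=2i\,P(\kappa)[\partial_{\kappa_1}P(\kappa),\partial_{\kappa_2}P(\kappa)].
\]
By Corollary \ref{cor_trace}, the series \eqref{eq_fiber} for $\cK(P)$ converges absolutely in trace norm. So $\Tr\cK(P)(\kappa)=\sum_ae^{-i\kappa\cdot a}\Tr\cK(P)_a$, and averaging over $Y^*$ leaves only the term $a=0$:
\[
\tau(\cK(P))=\frac{2i}{4\pi^2}\int_{Y^*}\Tr\big(P(\kappa)[\partial_{\kappa_1}P(\kappa),\partial_{\kappa_2}P(\kappa)]\big)\,d\kappa=\frac{\cC_\Delta}{\pi}.
\]
This proves Theorem \ref{thm_bulk}.\qed

\section{Representation of the edge index by the cubic trace}\label{sec_edge}

In this section, we prove Theorem \ref{thm_edge}. Put $G:=g(\cL_U)$, $g_n:=g(\mu_n)$ and
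\[
X^j_{nm}:=(w_n,x_jw_m),\qquad\omega_{nm}:=i\big(X^1_{nm}X^2_{mn}-X^2_{nm}X^1_{mn}\big).
\]
By Parseval's identity, $\sum_mX^1_{nm}X^2_{mn}=\int x_1x_2|w_n|^2\,dx$, which is symmetric in $x_1$ and $x_2$. Thus
\begin{equation}\label{eq_sum_rule}
\omega_{mn}=-\omega_{nm},\qquad\sum_m\omega_{nm}=0 .
\end{equation}
Moreover $|\omega_{nm}|\le|X^1_{mn}|^2+|X^2_{mn}|^2$. Since $x_jw_n\in H^1_0(U)$, it follows that $\sum_m(1+\mu_m)|\omega_{nm}|<\infty$ for each $n$. Only finitely many eigenvalues lie below $\upp$, so all the double sums below converge absolutely.

\step{1} We write both traces as sums against $\omega$. Expanding the form in the eigenbasis gives $q(x_1w_n,x_2w_n)=\sum_m\mu_mX^1_{nm}X^2_{mn}$. Hence, by \eqref{eq_edge},
\[
EI(U)=\sum_{n,m}g'(\mu_n)\,\mu_m\,\omega_{nm}
=\sum_{n,m}\big\{g'(\mu_n)(\mu_m-\mu_n)+g_n-g_m\big\}\,\omega_{nm}.
\]
The second equality holds because each of the three added terms depends on only one of the two indices, and so contributes zero by \eqref{eq_sum_rule}.

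The matrix of $[G,x_j]$ is $(g_n-g_m)X^j_{nm}$. Using this and then the antisymmetry of $\omega$, we find
\[
\Tr\cK(G)=2\sum_{n,m}g_n(g_n-g_m)^2\,\omega_{nm}=\sum_{n,m}(g_n-g_m)^3\,\omega_{nm}.
\]
Subtracting gives the exact identity
\begin{equation}\label{eq_identity}
EI(U)-\Tr\cK(G)=\sum_{n,m}\Psi(\mu_n,\mu_m)\,\omega_{nm},
\end{equation}
where, for $s,t\ge0$,
\[
\Psi(s,t):=g'(s)(t-s)+g(s)-g(t)-\big(g(s)-g(t)\big)^3 .
\]

\step{2} We show that only the in-gap modes contribute. If $s,t\notin\Delta$, then $g'(s)=0$ and $g(s)-g(t)\in\{0,\pm1\}$, so $\Psi(s,t)=0$. For all $s,t\geq0$, Taylor's formula and the boundedness of $g$, $g'$ and $g''$ give $|\Psi(s,t)|\le C\min(|s-t|,|s-t|^2)$. In particular,
\[
|\Psi(s,t)|+|\Psi(t,s)|\le C\,\frac{(t-s)^2}{1+t}\qquad\text{for }s\in\Delta,\ t\ge0 .
\]
Hence \eqref{eq_identity} yields
\begin{equation}\label{eq_in_gap}
\big|EI(U)-\Tr\cK(G)\big|\le C\sum_{n:\,\mu_n\in\Delta}\ \sum_{j=1}^2\ \sum_m\frac{(\mu_m-\mu_n)^2}{1+\mu_m}\,|X^j_{mn}|^2 .
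\end{equation}

\step{3} We bound the innermost sum. Fix $n$ and $j$, and for $v\in H^1_0(U)$ put
\[
\ell(v):=q(v,x_jw_n)-q(x_jv,w_n)=\int\big(w_n\,\overline{\nabla v}\cdot Ae_j-\overline v\;e_j\cdot A\nabla w_n\big)\,dx .
\]
The first expression gives $\ell(w_m)=(\mu_m-\mu_n)X^j_{mn}$. The second, with the Cauchy--Schwarz inequality, gives
\[
|\ell(v)|^2\le M(1+\mu_n)\big(q(v,v)+\|v\|^2\big).
\]
The functions $w_m/\sqrt{1+\mu_m}$ are orthonormal for the inner product $q(\cdot,\cdot)+(\cdot,\cdot)$. Bessel's inequality therefore shows that
\[
\sum_m\frac{(\mu_m-\mu_n)^2}{1+\mu_m}\,|X^j_{mn}|^2\le M(1+\mu_n).
\]
Substituting this into \eqref{eq_in_gap}, where $\mu_n<\upp$, proves Theorem \ref{thm_edge}.\qed

\section{Proof of Theorem \ref{thm_bec}}\label{sec_proof}

Since $\overline\Delta\cap\sigma(\cL)=\emptyset$, there is a nonnegative $h\in C_c^\infty(\R)$ with $h=1$ on $\Delta$ and $h(\cL)=0$. Corollary \ref{cor_trace}, applied to $S_U=h(\cL_U)^3$, gives
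\[
\cN(U)\le\Tr h(\cL_U)^3\le CB(U).
\]
Applied to the two products that make up $\cK(g(\cL_U))$, it gives
\[
\big|\Tr\cK(g(\cL_U))-|U|\,\tau(\cK(P))\big|\le CB(U).
\]
Together with Theorems \ref{thm_bulk} and \ref{thm_edge}, these two bounds prove \eqref{eq_bec_finite}.

Finally, every cell that meets $\partial\Omega_L$ lies within distance $\sqrt2$ of it. Hence
\[
L^{-2}B(\Omega_L)\le\big|\{x:\ \dist(x,\partial\Omega)\le\sqrt2/L\}\big| .
\]
As $L\to\infty$, the right side tends to $|\partial\Omega|=0$, and it is $\mathcal{O}(1/L)$ if $\partial\Omega$ is Lipschitz. Dividing \eqref{eq_bec_finite} by $|\Omega_L|=L^2|\Omega|$ gives \eqref{eq_bec} and the stated rate.\qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{Agmon} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{AQ} H.~Ammari and J.~Qiu, Bulk-edge correspondence for finite two-dimensional ergodic disordered systems, arXiv:2512.11092.

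\bibitem{ASS} J.~E.~Avron, R.~Seiler and B.~Simon, Charge deficiency, charge transport and comparison of dimensions, \emph{Comm. Math. Phys.} 159 (1994), 399--422.

\bibitem{BR11} R.~Bianco and R.~Resta, Mapping topological order in coordinate space, \emph{Phys. Rev. B} 84 (2011), 241106.

\bibitem{BR13} R.~Bianco and R.~Resta, Orbital magnetization as a local property, \emph{Phys. Rev. Lett.} 110 (2013), 087202.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.

\bibitem{CT} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{CMT} H.~D.~Cornean, M.~Moscolari and S.~Teufel, From orbital magnetism to bulk-edge correspondence, arXiv:2107.13456.

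\bibitem{ElbauGraf} P.~Elbau and G.~M.~Graf, Equality of bulk and edge Hall conductance revisited, \emph{Comm. Math. Phys.} 229 (2002), 415--432.

\bibitem{EGS} A.~Elgart, G.~M.~Graf and J.~H.~Schenker, Equality of the bulk and edge Hall conductances in a mobility gap, \emph{Comm. Math. Phys.} 259 (2005), 185--221.

\bibitem{FeistlSB} T.~Feistl and H.~Schulz-Baldes, Bulk-interface correspondence for lossless topological photonic crystals, arXiv:2612.01223.

\bibitem{GK} F.~Germinet and A.~Klein, Operator kernel estimates for functions of generalized Schr\"odinger operators, \emph{Proc. Amer. Math. Soc.} 131 (2003), 911--920.

\bibitem{HaldaneRaghu} F.~D.~M.~Haldane and S.~Raghu, Possible realization of directional optical waveguides in photonic crystals with broken time-reversal symmetry, \emph{Phys. Rev. Lett.} 100 (2008), 013904.

\bibitem{Hatsugai} Y.~Hatsugai, Chern number and edge states in the integer quantum Hall effect, \emph{Phys. Rev. Lett.} 71 (1993), 3697--3700.

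\bibitem{HouZhang} J.~Hou and H.~Zhang, A geometric proof of bulk-edge correspondence for lattice models of two-dimensional Chern insulators, arXiv:2612.37172.

\bibitem{KRS} J.~Kellendonk, T.~Richter and H.~Schulz-Baldes, Edge current channels and Chern numbers in the integer quantum Hall effect, \emph{Rev. Math. Phys.} 14 (2002), 87--119.

\bibitem{Kuchment} P.~Kuchment, An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.} 53 (2016), 343--414.

\bibitem{MartinianStoiber} A.~Martinian and T.~Stoiber, Kubo formulas and bulk-edge correspondence for curved boundaries, arXiv:2608.29524.

\bibitem{QZ} J.~Qiu and H.~Zhang, Bulk-edge correspondence in finite photonic structure, arXiv:2501.15531.

\bibitem{ST} H.~Schulz-Baldes and S.~Teufel, Orbital polarization and magnetization for independent particles in disordered media, \emph{Comm. Math. Phys.} 319 (2013), 649--681.

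\bibitem{Silveirinha} M.~G.~Silveirinha, Proof of the bulk-edge correspondence through a link between topological photonics and fluctuation-electrodynamics, \emph{Phys. Rev. X} 9 (2019), 011037.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
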